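# A short proof of the two-color Soergel calculus

Claude

*Autonomous unpublished manuscript*

*or: The Dihedral Chapel*

**Abstract.** We reprove Elias's presentation of the category of Bott–Samelson bimodules for a dihedral group, together with the resulting categorification of the Kazhdan–Lusztig basis by Jones–Wenzl projectors. On the bimodule side, a count of generators shows that the image of each projector is cyclic. On the diagrammatic side, two-color associativity makes the longest object a bicomodule, and this determines every morphism out of it. The proof uses neither singular Soergel calculus nor Soergel's categorification theorem.

## 1. Introduction

### 1.1. Overview

Let $W$ be the dihedral group with simple reflections $s,t$, where $st$ has order $m\in\{2,3,\dots,\infty\}$. A realization of $W$ over a commutative ring $\Bbbk$ provides a polynomial ring $R$ on which $W$ acts. The *Bott–Samelson bimodules* are the tensor products of $R\otimes_{R^s}R(1)$ and $R\otimes_{R^t}R(1)$. They form a monoidal category $\mathbb{BS}\mathrm{Bim}$, and Soergel [S] showed that for suitable realizations their summands categorify the Hecke algebra $\mathbf H$.

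Libedinsky [L] presented this category by generators and relations for $m=2,\infty$, and Elias and Khovanov [EK] did so in type $A$. Elias [E] treated all dihedral groups, by means of a category $\mathcal D$ of two-colored planar graphs. Our purpose is to give a short proof of his theorem. The notation and the standing hypotheses are set out in Sections 2 and 3.

**Theorem 1.1.** *Fix a realization satisfying Assumption 3.1.*

1. *The usual formulas for boxes, dots and trivalent vertices extend uniquely to a graded monoidal functor $F\colon\mathcal D\to\mathbb{BS}\mathrm{Bim}$, and $F$ is faithful. It is an equivalence if the realization has fundamental weights, hence always when $m<\infty$. It is also an equivalence if $\Bbbk$ is a domain and $W$ acts faithfully.*
2. *For all words $X,Y$, the $R$-module $\operatorname{Hom}_{\mathcal D}(X,Y)$ is free of graded rank $(b_X,b_Y)$. The image $B_w$ of the Jones–Wenzl projector on a reduced word for $w$ is canonically independent of that word. Every word $X$ is a direct sum of shifts of the $B_w$, with multiplicities given by the Kazhdan–Lusztig expansion of $b_X$. The only morphisms $B_x\to B_y$ of degree $\le0$ are the scalar multiples of identity maps.*
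3. *Suppose that finitely generated projective $\Bbbk$-modules are free, for example that $\Bbbk$ is local. Then the $B_w$ are, up to shift and without repetition, the indecomposable objects of $\operatorname{Kar}\mathcal D$, and $b_w\mapsto[B_w]$ is an isomorphism of algebras $\mathbf H\to[\operatorname{Kar}\mathcal D]$. Thus the Soergel categorification theorem and the Soergel conjecture hold for $\mathcal D$.*

This contains the presentation and categorification theorems of [E, Theorems 5.29 and 6.24]. There the equivalence is deduced for realizations to which Soergel's theorem applies, and the indecomposables are classified over a local ring [E, §2.3]. Some hypothesis is needed in (3), because every finitely generated projective $\Bbbk$-module $V$ gives an object $V\otimes B_e$. Theorem 6.24 of [E] also compares $\mathcal D$ with the singular 2-category used in its proof. That 2-category does not occur here, and we do not reprove statements about it.

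### 1.2. Earlier proofs and this one

The proof in [E] first makes $R^W\subset R^s,R^t\subset R$ into a square of Frobenius extensions and builds a singular diagrammatic calculus. It obtains $F$ by evaluating a Jones–Wenzl projector as a product of roots. It then removes $2m$-valent vertices by a planar argument which fuses them into larger vertices, and it quotes Soergel's theorem for fullness.

A later route combines the double leaves theorem [EW1], which draws on [E], with explicit formulas for the localized $2m$-valent vertex [EW2] and Abe's proof that they define a bimodule map [A]. See also Hazi [H1, H2]. That route is much longer, but it allows non-invertible quantum numbers, which neither Theorem 1.1 nor the original theorem does.

We replace these steps by two observations.

* The image of a Jones–Wenzl projector is generated by the 1-tensor, because Wenzl's recursion splits a bimodule with two generators into two pieces (Proposition 5.3). This gives fullness and produces the $2m$-valent vertex. It also reduces each two-color relation to its value on one element.
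* Two-color associativity says that the left and right coactions on the longest object $P$ commute. Iterating the coactions gives a map $P\to X$ for every word $X$. A check on the generators of $\mathcal D$ shows that every map $P\to X$ is obtained from this one by inserting polynomials (Proposition 6.7). This replaces the planar argument.

Several ingredients are borrowed. Cyclicity was proved by Soergel [S, §4] over infinite fields, using functions on unions of graphs, and the embedding (3.1) is the familiar localization map. The reduction to $\operatorname{Hom}(B_w,B_e)$ and the statements of §5.4 are in [E]; we include short proofs. The coactions are the thick trivalent vertices of [E2] and [E, §6.3], and our maps $P\to X$ are relatives of the diagrams $v_k$ of [E]. In [E] the thick calculus comes after the main theorem, whereas here a small piece of it proves the theorem.

We quote only standard facts about the dihedral Hecke algebra and Frobenius extensions, and Wenzl's recursion.

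### 1.3. Structure of the paper

Sections 2–4 are background. Section 5 treats diagrams without $2m$-valent vertices, and Section 6 adds those vertices. Section 7 assembles the proof. We allow non-symmetric Cartan matrices throughout, and the appendix covers unbalanced ones.

## 2. Words and the Hecke algebra

The letters $c,d$ denote *colors*, that is, elements of $\{s,t\}$, possibly equal. The color other than $c$ is $\bar c$. A word $X$ in the colors has length $|X|$ and reverse $X^{\rm op}$. A *segment* of a word is a consecutive subword. A word is *reduced* if it alternates and has length at most $m$. If $m<\infty$, the longest element $w_0$ has two reduced words, which we call the *long words*.

The Hecke algebra $\mathbf H$ over $\mathbb Z[v^{\pm1}]$ has standard basis $H_w$ and Kazhdan–Lusztig basis $b_w=\sum_{x\le w}v^{\ell(w)-\ell(x)}H_x$. One has (see [S, §4])

$$
b_wb_d=\begin{cases}(v+v^{-1})\,b_w& wd<w,\\ b_{wd}& wd>w,\ \ell(w)\le1,\\ b_{wd}+b_{w\bar d}& wd>w,\ \ell(w)\ge2.\end{cases}\tag{2.1}
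$$

Write $b_X$ for the product of the $b_c$ along $X$. Let $\tau$ take the coefficient of $H_e$. Then $\tau(b_w)=v^{\ell(w)}$ and $\tau(H_xH_{y^{-1}})=\delta_{xy}$. The standard pairing satisfies $(b_X,b_Y)=\tau(b_{XY^{\rm op}})$ and

$$
(b_x,b_y)=\sum_{z\le x,\;z\le y}v^{\ell(x)+\ell(y)-2\ell(z)}\ \in\ \delta_{xy}+v\mathbb Z[v].\tag{2.2}
$$

## 3. Realizations and bimodules

### 3.1. Assumptions

Let $\Bbbk$ be a nonzero commutative ring and $\mathfrak h$ a free $\Bbbk$-module of finite rank. Choose $\alpha_c^\vee\in\mathfrak h$ and $\alpha_c\in\mathfrak h^*$ with $\langle\alpha_c^\vee,\alpha_c\rangle=2$. The two-colored quantum numbers are

$$
[0]_c=0,\quad[1]_c=1,\quad[2]_c=-\langle\alpha_c^\vee,\alpha_{\bar c}\rangle,\quad[n+1]_c=[2]_c[n]_{\bar c}-[n-1]_c .
$$

These data form a *realization* if $c(f)=f-\langle\alpha_c^\vee,f\rangle\alpha_c$ defines an action of $W$ on $\mathfrak h^*$, and $[m]_s=[m]_t=0$ when $m<\infty$. It *has fundamental weights* if there are $\omega_s,\omega_t\in\mathfrak h^*$ with $\langle\alpha_c^\vee,\omega_d\rangle=\delta_{cd}$.

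**Assumption 3.1.** The maps $\alpha_c\colon\mathfrak h\to\Bbbk$ and $\alpha_c^\vee\colon\mathfrak h^*\to\Bbbk$ are onto (*Demazure surjectivity*), and $[n]_c$ is a unit for $0<n<m$ (*lesser invertibility*). If $m<\infty$, the realization has fundamental weights and is *balanced*, meaning that $[m-1]_s=[m-1]_t=1$.

For $m<\infty$, the hypothesis of *local non-degeneracy* in [E] says that the Cartan matrix is invertible. It provides fundamental weights in the span of the roots.

### 3.2. Bott–Samelson bimodules

Let $R=\operatorname{Sym}(\mathfrak h^*)$, with $\mathfrak h^*$ in degree 2. The coefficients of $\alpha_c$ generate the unit ideal, so $\alpha_c$ is not a zero divisor. Thus $\partial_cf=(f-c(f))/\alpha_c$ defines a map $R\to R^c$.

When a color $c$ is understood, $a$ denotes a linear form with $\partial_ca=1$. The twisted Leibniz rule gives $f=a\,\partial_cf-\partial_c(c(a)f)$. Hence $R^c\subset R$ is a Frobenius extension with trace $\partial_c$ and dual bases $\{1,a\}$ and $\{-c(a),1\}$.

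For $X=c_1\cdots c_n$, put $BS(X)=R\otimes_{R^{c_1}}R\otimes\cdots\otimes_{R^{c_n}}R\,(n)$. It is free as a left and as a right $R$-module. Its lowest degree is $-n$, and its part in that degree is free over $\Bbbk$ on the *1-tensor* $\mathbf 1=1\otimes\cdots\otimes1$.

Throughout, $\operatorname{Hom}$ includes morphisms of all degrees, while isomorphisms of objects have degree zero. We write $\operatorname{Kar}$ for the closure under shifts, sums and summands.

Let $R_x$ be $R$ with its right action twisted by $x\in W$, and ignore gradings for a moment. The map $BS(c)\to R_e\oplus R_c$ given by $f\otimes g\mapsto(fg,fc(g))$ has determinant $-\alpha_c$ on the left basis $1\otimes1,\ 1\otimes a$. It is therefore injective. All these bimodules are free on each side, so tensoring gives an embedding

$$
BS(X)\hookrightarrow\bigoplus_{(e_i)\in\{0,1\}^n}R_{c_1^{e_1}\cdots c_n^{e_n}},\qquad\mathbf 1\mapsto(1,\dots,1).\tag{3.1}
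$$

**Claim 3.2.** *For the two long words $A,A'$, the sub-bimodules $R\mathbf 1R$ of $BS(A)$ and $BS(A')$ are isomorphic, by a map preserving $\mathbf 1$.*

*Proof.* Every element of $W$ is the product of a subword of either long word. So by (3.1), in both cases $\sum f_i\mathbf 1g_i$ vanishes exactly when $\sum f_i\,x(g_i)=0$ for all $x\in W$. ∎

## 4. Jones–Wenzl projectors

The objects of the two-colored Temperley–Lieb category are the nonempty alternating words. A morphism $X\to Y$ is a linear combination of crossingless matchings whose regions are colored alternately, reading $X$ along the bottom and $Y$ along the top. A circle drawn in a region of color $c$ equals $-[2]_c$.

The following is Wenzl's recursion [W]. For the two-colored version see [EW2, §6].

**Proposition 4.1.** *Suppose $[n]_c$ is a unit for $0<n<m$. Each nonempty reduced word $X$ has a unique endomorphism $J_X$ which is killed by all cups and caps and in which the identity has coefficient 1. It is idempotent, and is the identity when $|X|\le2$.*

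*Let $Xd$ be reduced with $n=|X|\ge2$, and let $X^-$ be $X$ without its last letter. Put $i=(J_X\otimes1)(1\otimes\mathrm{cup})\colon X^-\to Xd$ and $p=(1\otimes\mathrm{cap})(J_X\otimes1)\colon Xd\to X^-$. Then*

$$
pi=-\frac{[n]_d}{[n-1]_{\bar d}}\,J_{X^-},\qquad J_{Xd}=J_X\otimes1+\frac{[n-1]_{\bar d}}{[n]_d}\,ip ,
$$

*and consequently $\operatorname{im}(J_X\otimes1)\cong\operatorname{im}J_{Xd}\oplus\operatorname{im}J_{X^-}$.*

By uniqueness, a half-turn of the plane takes $J_X$ to $J_{X^{\rm op}}$. We also set $J_\emptyset=1$.

## 5. Diagrammatics without the $2m$-valent vertex

Everything in this section holds for every $m$.

### 5.1. Definitions

We write $(f_0|\cdots|f_n)$ for the endomorphism of a word of length $n$ which places the polynomial $f_i$ in the $i$-th region.

**Definition 5.1.** The graded $\Bbbk$-linear monoidal category $\mathcal D_\infty$ has words as objects. Its generators are:

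* *boxes* $f\colon\emptyset\to\emptyset$ for $f\in R$, which add and multiply as in $R$;
* *dots* $\eta_c\colon\emptyset\to c$ and $\epsilon_c\colon c\to\emptyset$, of degree $1$;
* the *merge* $\mu_c\colon cc\to c$ and the *split* $\Delta_c\colon c\to cc$, of degree $-1$.

The relations say that $(c,\mu,\eta,\Delta,\epsilon)$ is a Frobenius algebra object, and that

$$
\epsilon\eta=\alpha_c,\qquad\mu\Delta=0,\qquad(1|f)=(c(f)|1)+\eta\circ\partial_cf\circ\epsilon.\tag{5.1}
$$

The last relation is called *forcing*. When $m=\infty$ we put $\mathcal D=\mathcal D_\infty$.

The maps $\cup=\Delta\eta$ and $\cap=\epsilon\mu$ make each color self-dual, and the Frobenius axioms make diagrams invariant under isotopy. A *step* is a generator tensored with identities. Composites of steps span all morphisms.

Forcing and the unit axioms give

$$
\eta\epsilon=(1|a)-(c(a)|1),\tag{5.2}
$$

$$
\mu\,(1|f|1)=(c(f)|1)\,\mu+(\partial_cf|1)(\epsilon\otimes1)=(1|c(f))\,\mu+(1|\partial_cf)(1\otimes\epsilon),\tag{5.3}
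$$

$$
\mu\,(1|f|1)\,\Delta=(\partial_cf|1).\tag{5.4}
$$

Inserting (5.2) on the middle strand of $(\mu\otimes1)(1\otimes\Delta)=\Delta\mu$ gives

$$
1_{cc}=(1|a|1)\Delta\circ\mu\ -\ \Delta\circ\mu(1|c(a)|1).\tag{5.5}
$$

By (5.4), this is a decomposition $cc\cong c(1)\oplus c(-1)$.

Define $F\colon\mathcal D_\infty\to\mathbb{BS}\mathrm{Bim}$ by $FX=BS(X)$. Boxes act by multiplication, and the other generators act by

$$
\begin{aligned}
\epsilon(f\otimes g)&=fg,&\eta(1)&=a\otimes1-1\otimes c(a),\\
\mu(f\otimes g\otimes h)&=f\,\partial_c(g)\otimes h,\qquad&\Delta(f\otimes g)&=f\otimes1\otimes g.
\end{aligned}
$$

These are the structure maps of the Frobenius extension, so they satisfy the Frobenius axioms and do not depend on $a$. The relations (5.1) are immediate; forcing is $R^c$-linear in $f$, so it need only be checked for $f=1,a$. Note that $\epsilon$ and $\Delta$ preserve $\mathbf 1$, while $\mu$ kills it.

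### 5.2. Decomposing words

The *pitchforks* are

$$
\pi=(1\otimes\eta_{\bar c}\otimes1)\Delta_c,\qquad\pi^*=\mu_c(1\otimes\epsilon_{\bar c}\otimes1).
$$

By the Frobenius axioms they obey the isotopy relations for Temperley–Lieb cups and caps. By (5.4), $\pi^*\pi=-[2]_c$. So they define a functor from the two-colored Temperley–Lieb category to the degree zero part of $\mathcal D_\infty$. We keep the name $J_X$ for the image of the projector, and put $B_X=\operatorname{im}J_X$. Then:

* **(J1)** $J_X$ is killed by pitchforks. Also $FJ_X(\mathbf 1)=\mathbf 1$, since $\pi^*$ kills $\mathbf 1$.
* **(J2)** If $X$ ends in $d$, then $J_X$ commutes with the action $Xd\to X$ and the coaction $X\to Xd$ given by $\mu_d$ and $\Delta_d$ on the last strand. Indeed each pitchfork does, by the Frobenius axioms. The same holds on the left.

If $X$ ends in $d$, then (5.5) and (J2) give $B_X\otimes d\cong B_X(1)\oplus B_X(-1)$, and similarly on the left. If $Xd$ is reduced, Proposition 4.1 shows that $B_X\otimes d$ is $B_{Xd}$ for $|X|\le1$, and $B_{Xd}\oplus B_{X^-}$ for $|X|\ge2$.

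**Lemma 5.2.** *Let $G$ be a graded linear monoidal functor from $\mathcal D_\infty$ to a graded additive Karoubian category. If $m<\infty$, suppose $GB_A\cong GB_{A'}$ for the two long words. Write $GB_w$ for $GB_X$, where $X$ is a reduced word for $w$.*

1. *If $b_X=\sum h_wb_w$, then $GX\cong\bigoplus(GB_w)^{\oplus h_w}$, with $v$ read as the grading shift.*
2. *Suppose each $\operatorname{Hom}(GB_w,G\emptyset)$ is free over $R$ on one generator of degree $\ell(w)$. Then $\operatorname{Hom}(GX,GY)$ is a free left $R$-module of graded rank $(b_X,b_Y)$.*

*Proof.* The decompositions above lift each case of (2.1). For $w=w_0$, use the long word ending in $d$. So (1) follows by induction on $|X|$. For (2), duality gives $\operatorname{Hom}(GX,GY)\cong\operatorname{Hom}(G(XY^{\rm op}),G\emptyset)$. Now use (1) and $\tau(b_w)=v^{\ell(w)}$. ∎

### 5.3. Counting generators

**Proposition 5.3.** *If the realization has fundamental weights, then $FB_X=R\mathbf 1R$ for every reduced word $X$.*

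*Proof.* This is clear for $|X|\le1$. For $X=\bar dd$, write the middle tensor factor as $R^d\oplus\omega_dR^d$. Then $\omega_d$ slides to the left and $R^d$ slides to the right, which settles length 2.

Now let $Xd$ be reduced with $n=|X|\ge2$, and suppose that $FB_X=R\mathbf 1R$. Since $R=R^d\oplus\omega_dR^d$, the bimodule

$$
M=FB_X\otimes_{R^d}R\,(1)\ \cong\ FB_{Xd}\oplus FB_{X^-}
$$

is generated by $\mathbf 1\otimes1$ and $\mathbf 1\omega_d\otimes1$. These have degrees $-n-1$ and $-n+1$.

Write $\overline N=\Bbbk\otimes_RN\otimes_R\Bbbk$ for a bimodule $N$. Then $\overline M$ lives in these two degrees, and is a cyclic $\Bbbk$-module in each. In degree $-n+1$ the summand $\overline{FB_{X^-}}$ is already a copy of $\Bbbk$, spanned by its own 1-tensor. A surjection from a cyclic $\Bbbk$-module onto $\Bbbk$ is injective, so $\overline{FB_{Xd}}$ vanishes in that degree. By the graded Nakayama lemma, $FB_{Xd}$ is generated in degree $-n-1$, hence by $\mathbf 1$. ∎

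Let $\epsilon_X\colon X\to\emptyset$ be the *all-dot*, which puts a dot on every strand. It has degree $|X|$ and sends $\mathbf 1$ to $1$.

**Corollary 5.4.** *If the realization has fundamental weights, then $\operatorname{Hom}(FB_X,R)$ is free over $R$ on $F(\epsilon_XJ_X)$.*

*Proof.* A map $\phi$ agrees with $\phi(\mathbf 1)F(\epsilon_XJ_X)$ on the generator $\mathbf 1$, and no other multiple of $F(\epsilon_XJ_X)$ does. ∎

### 5.4. Forests and the all-dot

A *forest* is a composite $X\to\emptyset$ of steps of types $\epsilon$ and $\mu$.

**Claim 5.5.** *Forests span $\operatorname{Hom}_{\mathcal D_\infty}(X,\emptyset)$ over $R$.*

*Proof.* The identity of $\emptyset$ is a forest. So it suffices to show that $\phi g$ lies in the span of forests whenever $\phi\colon Y\to\emptyset$ is a forest and $g\colon X\to Y$ is a step. We may assume $g$ is a box, an $\eta$ or a $\Delta$. We induct on $|Y|$, the case $Y=\emptyset$ being clear.

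Write $\phi=\phi'h$, where $h$ is the first step. We claim that $hg$ is a linear combination of terms $g'h'$, where $g'$ is a step or an identity, and $h'$ is an $\epsilon$, a $\mu$ or an identity. Either $g$ and $h$ slide past each other, or one of the following applies:

* $\epsilon\eta=\alpha_c$ or $\mu\Delta=0$;
* a unit or counit axiom;
* $(\mu\otimes1)(1\otimes\Delta)=\Delta\mu=(1\otimes\mu)(\Delta\otimes1)$;
* equation (5.3).

Each has the required form. The source of $\phi'$ is shorter than $Y$, so $\phi'g'$ is in the span of forests by induction. Hence so is $\phi'g'h'$. ∎

**Proposition 5.6.** *For $X$ reduced, $\operatorname{Hom}_{\mathcal D_\infty}(X,\emptyset)\,J_X=R\,\epsilon_XJ_X$.*

*Proof.* Consider the first merge in a forest other than $\epsilon_X$. It shows that the forest factors through $\theta=\mu(1\otimes\epsilon_U\otimes1)$, applied to some segment $cUc$ of $X$. We prove $\theta J_X=0$ by induction on $|U|$. If $|U|=1$, then $\theta$ is a pitchfork.

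Otherwise the segment begins with $c\bar cc$. By (5.3) with $f=a$, the map $\epsilon\otimes1-1\otimes\epsilon$ factors through $\mu$. Therefore

$$
\epsilon_c\otimes\epsilon_{\bar c}\otimes1_c\ -\ 1_c\otimes\epsilon_{\bar c}\otimes\epsilon_c
$$

factors through $\pi^*$, and so kills $J_X$. Thus the left input of the merge can be moved two strands to the right without changing $\theta J_X$. This shortens $U$. ∎

## 6. Diagrammatics for $m<\infty$

### 6.1. Definitions

When $Z$ is a reduced word of length $m-1$, we let $c,d$ be the colors for which $cZ$ and $Zd$ are the two long words.

**Definition 6.1.** The category $\mathcal D$ is obtained from $\mathcal D_\infty$ by adjoining a degree zero generator from each long word to the other. Both are written $\beta$ and called the *vertex*. For both choices of $Z$ we impose

$$
(\beta\otimes1_d)(1_Z\otimes\cup_d)=(1_c\otimes\beta)(\cup_c\otimes1_Z)\ \colon\ Z\to cZd,\tag{6.1}
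$$

$$
(\epsilon_c\otimes1_Z)\,\beta=(1_Z\otimes\epsilon_d)\,J_{Zd}\ \colon\ Zd\to Z,\tag{6.2}
$$

$$
(\Delta_c\otimes1_Z)\,\beta=(1_c\otimes\beta)(\beta\otimes1_d)(1_Z\otimes\Delta_d)\ \colon\ Zd\to ccZ.\tag{6.3}
$$

These are the relations of [E, §6.2], written as formulas. Relation (6.1) says that $\beta$ is invariant under rotation, so that it may be drawn as a $2m$-valent vertex and diagrams may be taken up to isotopy. Relation (6.2) is *dotting the vertex*, and (6.3) is *two-color associativity*.

A morphism is *vertex-free* if it comes from $\mathcal D_\infty$. By (6.1) and (6.2), a vertex with a dot on any one leg is vertex-free.

### 6.2. The functor to bimodules

Let $A,A'$ be the long words, in either order. Claim 3.2 and Proposition 5.3 give an isomorphism $FB_A\cong FB_{A'}$ preserving $\mathbf 1$. Define $F\beta$ to be the composite

$$
FA\xrightarrow{\ FJ_A\ }FB_A\cong FB_{A'}\subset FA'.
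$$

It preserves $\mathbf 1$ and kills the image of every pitchfork.

**Claim 6.2.** *A bimodule map $FA\to FA'$ of degree $\le0$ which kills $\mathbf 1$ is zero.*

*Proof.* By Corollary 5.4 and Lemma 5.2, $\operatorname{Hom}(FA,FA')$ is free of graded rank $(b_A,b_{A'})$. By (2.1), $b_A-b_{w_0}$ is an integer combination of elements $b_x$ with $x$ a nonempty proper prefix of $A$, and likewise for $A'$. The two words have no such prefix in common, so (2.2) gives $(b_A,b_{A'})\in1+v\mathbb Z[v]$.

Thus there are no maps of negative degree, and those of degree zero form a free $\Bbbk$-module of rank one. Evaluation at $\mathbf 1$ maps this module onto $\Bbbk\mathbf 1$, because $F\beta(\mathbf 1)=\mathbf 1$. It is therefore injective. ∎

**Proposition 6.3.** *This defines a functor $F$ on $\mathcal D$. It is the only graded monoidal extension of $F$ from $\mathcal D_\infty$.*

*Proof.* Both sides of (6.2) factor through the cyclic bimodule $FB_{Zd}$ and preserve $\mathbf 1$, so they agree. Conversely, (6.2) forces any image of $\beta$ to preserve $\mathbf 1$, so Claim 6.2 gives uniqueness.

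Both sides of (6.3) have degree $-1$ and preserve $\mathbf 1$. Since $ccZ\cong cZ(1)\oplus cZ(-1)$, their difference has two components $F(Zd)\to F(cZ)$, of degrees $0$ and $-2$. Both vanish by Claim 6.2.

Relation (6.1) is equivalent to the statement that

$$
(\cap_c\otimes1_{Zd})(1_c\otimes\beta\otimes1_d)(1_{cZ}\otimes\cup_d)\ \colon\ cZ\to Zd\tag{6.4}
$$

equals $\beta$. By Claim 6.2, we need only check that it preserves $\mathbf 1$.

Write $Zd=z_1\cdots z_m$, so that $z_1=\bar c$ and $z_2=c$. For $0\le j\le m-1$, put $f_j=z_j\cdots z_1(\omega_c)$ and $n_j=\partial_{z_{j+1}}f_j$. Then $n_0=0$ and $n_1=1$. From $f_{j+1}=f_j-n_j\alpha_{z_{j+1}}$ we get $n_{j+1}=[2]_{z_j}n_j-n_{j-1}$. Hence $n_j=[j]_{z_{j+1}}$, and $a=f_{m-1}$ satisfies $\partial_da=[m-1]_d=1$. We use this $a$ to write

$$
\cup_d(1)=a\otimes1\otimes1-1\otimes1\otimes d(a).
$$

Number the tensor slots of $F(Zd)$ from $0$ to $m$, and let $\xi_j$ have $f_j$ in slot $j$ and $1$ elsewhere. Then $\xi_0=\xi_1$, since $z_1$ fixes $\omega_c$. For $2\le j\le m-1$, forcing shows that $\xi_j-\xi_{j-1}$ is a scalar multiple of the result of applying $\eta\epsilon$ to the $j$-th strand of $\mathbf 1$. That strand is interior, so this result is a pitchfork applied to $\mathbf 1$, and $F\beta$ kills it. Therefore

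$$
F\beta(\xi_{m-1})=F\beta(\xi_0)=\omega_c\mathbf 1 .
$$

Applying the cap, we find that (6.4) sends $\mathbf 1$ to $\partial_c(\omega_c)\,\mathbf 1-\partial_c(1)\,\mathbf 1\,d(a)=\mathbf 1$. ∎

### 6.3. The longest object

The rest of this section takes place in $\operatorname{Kar}\mathcal D$.

**Claim 6.4.** *On either long word, $\beta J=\beta$ and $\beta\beta=J$.*

*Proof.* Apply $\epsilon_c$ to the first output of (6.3). The left side becomes $\beta$. By (6.2) and (J2), the right side becomes

$$
\beta\,(1_Z\otimes\epsilon_d\otimes1_d)(J\otimes1_d)(1_Z\otimes\Delta_d)=\beta J .
$$

Next, the half-turn of (6.2) for $Z^{\rm op}$ reads $\beta(1_Z\otimes\eta_d)=J(\eta_c\otimes1_Z)$. Precompose (6.3) with $1_Z\otimes\eta_d$. Using this identity and (J2) on the left, and (6.1) on the right, we get

$$
(1_c\otimes J)(\cup_c\otimes1_Z)=(1_c\otimes\beta\beta)(\cup_c\otimes1_Z).
$$

Straightening the cup gives $J=\beta\beta$. ∎

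It follows that $J\beta=\beta\beta\beta=\beta$, so the two vertices are inverse isomorphisms between $B_A$ and $B_{A'}$. Call this object $P$. For each long word $A$ there are maps $i_A\colon P\to A$ and $p_A\colon A\to P$ with

$$
p_Ai_A=1,\qquad i_Ap_A=J_A,\qquad i_{A'}p_A=\beta .
$$

Let $d$ be any color and $A$ the long word ending in $d$. By (J2), splitting the last strand of $A$ restricts to a counital, coassociative coaction $\rho_d\colon P\to P\otimes d$, for which $i_A$ and $p_A$ are comodule maps. In the same way, the long word beginning with $c$ gives $\lambda_c\colon P\to c\otimes P$.

**Claim 6.5.** *For all colors $c,d$, we have $(\lambda_c\otimes1_d)\rho_d=(1_c\otimes\rho_d)\lambda_c$.*

*Proof.* If one long word begins with $c$ and ends with $d$, the two coactions split different strands of it, so they commute. Otherwise the long words are $cZ$ and $Zd$, and (6.3) gives

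$$
\lambda_c=(1_c\otimes p_{cZ})(\Delta_c\otimes1_Z)\,\beta\,i_{Zd}=(1_c\otimes p_{Zd})(\beta\otimes1_d)(1_Z\otimes\Delta_d)\,i_{Zd}.
$$

Regard each word ending in $d$ as a right $d$-comodule by splitting its last strand. Each of the four factors on the right is then a comodule map. Hence so is $\lambda_c$, which is the claim. ∎

### 6.4. Morphisms out of the longest object

Among bimodules, $FP$ maps onto $R\mathbf 1R\subset FX$ for every word $X$, by (3.1). The next lemma constructs the diagrammatic counterpart of this map.

**Lemma 6.6.** *There are morphisms $\gamma_X\colon P\to X$, one for each word $X$, such that $\gamma_A=i_A$ for the long words and $g\gamma_X=\gamma_Y$ for every step $g\colon X\to Y$ of type $\epsilon$, $\Delta$ or $\beta$.*

*Proof.* For $X$ reduced, choose a long word $A=UXV$ and set $\kappa_X=(\epsilon_U\otimes1_X\otimes\epsilon_V)\,i_A$. This is independent of the choice. Indeed, (6.2) says that

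$$
(\epsilon_c\otimes1_Z)\,i_{cZ}=(1_Z\otimes\epsilon_d)\,i_{Zd}.
$$

So an occurrence of $X$ can be moved one place to the left, switching long words each time, until it is a prefix. A nonempty $X$ is a prefix of only one long word. For $X=\emptyset$, the same equation identifies the two all-dots.

Suppose $Xd$ is reduced. Computing in the long word which ends in $Xd$, the counit axiom gives $(\kappa_X\otimes1_d)\rho_d=\kappa_{Xd}$. Symmetrically, $(1_c\otimes\kappa_\emptyset)\lambda_c=\kappa_c$.

Now define, for all words,

$$
\gamma_\emptyset=\kappa_\emptyset,\qquad\gamma_{Xd}=(\gamma_X\otimes1_d)\,\rho_d.\tag{6.5}
$$

Then $\gamma_X=\kappa_X$ for $X$ reduced, and in particular $\gamma_A=i_A$. Moreover

$$
\gamma_{cX}=(1_c\otimes\gamma_X)\,\lambda_c\tag{6.6}
$$

for all $X$. We have just seen this for $X=\emptyset$, and Claim 6.5 carries it from $X$ to $Xd$.

By (6.5) and (6.6), the property $g\gamma_X=\gamma_Y$ survives tensoring $g$ with identities on either side. It remains to check it on the generators themselves. For $\epsilon_d$ and $\Delta_d$ it follows from the counit and coassociativity axioms of $\rho_d$. For $\beta$ it is the equation $\beta i_A=i_{A'}$. ∎

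**Proposition 6.7.** *For every word $X$, the space $\operatorname{Hom}(P,X)$ is spanned by the morphisms $(f_0|\cdots|f_{|X|})\,\gamma_X$.*

*Proof.* Let $M(X)$ be their span. Any $\phi\colon P\to X$ equals $(\phi p_A)\gamma_A$, and $\phi p_A$ is a linear combination of composites of steps. So it suffices to show that $gM(X)\subset M(Y)$ for every step $g\colon X\to Y$. We suppress identity factors.

* For a box this is clear.
* Polynomials slide upward past $\epsilon$ and $\Delta$, so these two cases follow from Lemma 6.6.
* Polynomials also slide upward past $\eta$, and $\eta\gamma_X=\eta\epsilon\gamma_Y$ lies in $M(Y)$ by (5.2).
* For $\mu$, only the polynomial $f$ between its inputs fails to slide past it. We have $\mu(1|f|1)\gamma_X=\mu(1|f|1)\Delta\gamma_Y$, which lies in $M(Y)$ by (5.4).

Thus $M$ is stable under all vertex-free morphisms.

Finally let $g=\beta$, and let $q=(f_0|\cdots|f_{|X|})$. Force the polynomials lying between the inputs of $\beta$ out to the left. This gives $q=q'+\sum_j\eta_jg_j$, where $q'$ consists of polynomials which slide past $\beta$, the map $\eta_j$ is a dot on the $j$-th input of $\beta$, and $g_j$ is vertex-free. Then $\beta q'\gamma_X\in M(Y)$ by Lemma 6.6. Each $\beta\eta_jg_j$ is vertex-free, so the remaining terms lie in $M(Y)$ as well. ∎

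**Corollary 6.8.** *If $X$ is reduced, every morphism $X\to\emptyset$ in $\mathcal D$ is vertex-free.*

*Proof.* Let $Y$ be a segment of a long word $A$. Then $\gamma_Yp_A$ is $J_A$ followed by dots. By Proposition 6.7, every element of $\operatorname{Hom}(A,Y)J_A=\operatorname{Hom}(P,Y)p_A$ is therefore vertex-free. Applying a half-turn to this statement for $A^{\rm op}$ and $Y^{\rm op}$, so is every element of $J_A\operatorname{Hom}(Y,A)$.

A diagram $X\to\emptyset$ which contains a vertex factors through $U\otimes P\otimes V$ for some words $U,V$. By §5.2, tensoring $P$ with either color on either side gives $P(1)\oplus P(-1)$. So $U\otimes P\otimes V$ is a direct sum of shifts of $P$, and the diagram is a sum of composites $\psi\phi$ with $\phi\colon X\to P$ and $\psi\colon P\to\emptyset$.

Choose a long word $A$ having $X$ as a segment. Then $\psi\phi=(\psi p_A)(i_A\phi)$, and both factors are vertex-free by the first paragraph. ∎

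## 7. The equivalence and the Grothendieck group

*Proof of Theorem 1.1.* The functor was constructed in §5.1 and Proposition 6.3. Claim 6.4 identifies the two versions of $B_{w_0}$.

Let $X$ be a reduced word for $w$. By Proposition 5.6, together with Corollary 6.8 if $m<\infty$,

$$
\operatorname{Hom}(B_w,\emptyset)=R\,\epsilon_XJ_X.\tag{7.1}
$$

Since $F(f\epsilon_XJ_X)$ sends $\mathbf 1$ to $f$, this module is free and $F$ is injective on it. Lemma 5.2, applied to $\mathcal D_\infty\to\operatorname{Kar}\mathcal D$, now gives the decomposition of words and the graded ranks asserted in (2).

*The equivalence.* By duality and this decomposition, every morphism space of $\mathcal D$ is a direct sum of shifts of the spaces (7.1), compatibly with $F$. So $F$ is faithful. If there are fundamental weights, it is full by Corollary 5.4. It is surjective on objects by definition.

Suppose instead that $\Bbbk$ is a domain and $W$ acts faithfully. Over the fraction field of $R$, the map (3.1) is an injection between spaces of equal dimension, hence an isomorphism. As $\operatorname{Hom}(R_x,R)=0$ for $x\ne e$, the rank of $\operatorname{Hom}(FX,R)$ is at most the number of subexpressions of $X$ with product $e$. This number is $\tau(b_X)|_{v=1}$, the rank of $\operatorname{Hom}_{\mathcal D}(X,\emptyset)$.

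Hence any $\phi\colon FB_X\to R$ satisfies $r\phi=r'F(\epsilon_XJ_X)$ for some $r,r'\in R$ with $r\neq0$. Evaluating at $\mathbf 1$ gives $r'=r\phi(\mathbf 1)$, so $\phi=\phi(\mathbf 1)F(\epsilon_XJ_X)$. Thus $F$ is full in this case too, and (1) is proved.

*Morphisms of degree $\le0$.* Each graded piece of $\operatorname{Hom}(B_x,B_y)$ is a summand of a finite free $\Bbbk$-module, hence projective. Reduced words decompose unitriangularly into the $B_w$. So the ranks of these pieces, at any prime of $\Bbbk$, are the coefficients of $(b_x,b_y)$ times the Hilbert series of $R$.

By (2.2), all pieces of degree $\le0$ vanish except for $\operatorname{End}^0(B_x)$, which has rank one. Evaluation at $\mathbf 1$ splits the map $\Bbbk\to\operatorname{End}^0(B_x)$, and the complement has rank zero. So $\operatorname{End}^0(B_x)=\Bbbk$, which completes (2).

*Indecomposables.* Every object of $\operatorname{Kar}\mathcal D$ is a summand of a finite sum $E=\bigoplus B_w(j)^{\oplus n_{w,j}}$. By (2), the algebra $\operatorname{End}^0(E)$ is block triangular with respect to $j$, and its diagonal part is $\prod\operatorname{Mat}_{n_{w,j}}(\Bbbk)$. Idempotents which agree modulo a nilpotent ideal are conjugate, so each idempotent is conjugate to its diagonal part.

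If finitely generated projective $\Bbbk$-modules are free, it follows that every summand of $E$ is again a sum of objects $B_w(j)$. The multiplicities are unique, since isomorphisms between such sums are block triangular too. So the $B_w(j)$ are the distinct indecomposables, and $b_w\mapsto[B_w]$ is a $\mathbb Z[v^{\pm1}]$-linear bijection. It sends $b_X$ to $[X]$ for every word, so it is multiplicative. This proves (3). ∎

By unitriangularity, $B_w$ is the one indecomposable summand of a reduced word for $w$ which occurs in no shorter word. When $F$ is an equivalence, $FB_w$ is therefore the bimodule that Soergel labels by $w$.

We also recover the description of the degree zero morphisms.

**Corollary 7.1.** *Let $X,Y$ be nonempty reduced words with the same first letter and the same last letter. Then the Temperley–Lieb morphisms $X\to Y$ map isomorphically onto $\operatorname{Hom}^0_{\mathcal D}(X,Y)$.*

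*Proof.* By Proposition 4.1, both words already split in the Karoubi envelope of the Temperley–Lieb category, into images of projectors on their prefixes. The only morphisms between these images there are scalar multiples of identities, since every other matching has a cup or a cap. By Theorem 1.1(2), the same holds in degree zero in $\mathcal D$. ∎

## Appendix A. Unbalanced Cartan matrices

Keep Assumption 3.1, but drop the condition $[m-1]_c=1$. The last presentation given in the appendix of [E] has two vertices, each normalized to preserve the 1-tensor. Relations (6.2) and (6.3) keep their form, while (6.1) holds up to a unit.

Balancedness entered our argument only in Proposition 6.3. Taking $a=f_{m-1}/[m-1]_d$ there shows that (6.4) acts as $[m-1]_d^{-1}\beta$, which is the modified rotation relation.

With this relation, rotating a vertex gives a unit multiple of a vertex. The proof of Claim 6.4 then yields $\beta\beta=uJ$ for some unit $u$, and evaluating at $\mathbf 1$ shows that $u=1$. Elsewhere rotation serves only to show that certain morphisms are vertex-free, which is unaffected by units. So Theorem 1.1 holds for these realizations as well.
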